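# Linearization and homogenization close to stress-free joints: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neukamm and Richter showed that linearization and homogenization commute for periodic hyperelastic composites whose prestrain is close to a stress-free joint. They also obtained a quadratic expansion of the homogenized stored energy. We give a shorter and more elementary proof of both theorems under the same hypotheses. It rests on two pointwise inequalities. The first bounds the squared distance of a matrix from the identity by its squared distance from the rotations plus a quadratic null Lagrangian. The second bounds the rescaled energy from below by a tangent plane of its limit, up to small errors. The proof needs no geometric rigidity estimate, extension operator or two-scale compactness, and it does not invert the potential of the joint.

**Keywords:** nonlinear elasticity, Γ-convergence, homogenization, linearization, prestrain, stress-free joint, null Lagrangian.

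**MSC-2020:** 35B27; 49J45; 74B20; 74Q05.

## 1 Introduction

The components of an elastic composite need not be unstressed in a common reference configuration. If they can all be relaxed by one continuous deformation $a$, they form a stress-free joint in the sense of Ericksen [Eri83] and James [Jam86]. Neukamm and Richter [NR24] study periodic composites close to this situation. Their energy is

$$\int_\Omega W^h\big(\tfrac x\varepsilon,D\phi\big)\,dx,\qquad W^h(y,F):=W\big(y,FA_h(y)^{-1}\big),\qquad A_h=(I+hB_h)A,\quad A=Da. \tag{1.1}$$

They expand the homogenized density $W^h_{\rm hom}$ to second order at the mean $\bar A$ of $A$ ([NR24, Thm. 3.2]). They also prove that the limits $h\to0$ and $\varepsilon\to0$, taken in either order or together, lead to the same Γ-limit ([NR24, Thm. 3.11]).

We reprove these two results as Theorems 3.1 and 3.2. As in [NR24], homogenization at fixed $h$ is the classical theorem of Braides and Müller and is quoted. Every assertion involving $h\to0$ is proved here. As a complement we derive the equi-coercivity estimates of [NR24, Thm. 3.12], which are not used in the two main theorems. We do not treat the further results of [NR24] on Jones domains, laminates and strong convergence of minimizers.

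**Key tools and earlier work.** Linearization by Γ-convergence goes back to [DNP02]. Without prestrain, it was shown to commute with homogenization in [Neu10, MN11, GN11]; see [JS14] for an abstract approach by Γ-closure. In the periodic case the crucial point is a gradient bound for competitors in the multi-cell formula that is uniform in the number of cells. Müller and Neukamm obtain it from the rigidity estimate of Friesecke, James and Müller [FJM02].

To allow for prestrain, [NR24] first proves that $a$ is globally bi-Lipschitz, and then carries the rigidity estimate to the deformed domains with an extension operator. The second step can be replaced by a covering argument [Lew23, EPT26], but that route still needs the invertibility of $a$ and the estimate of [FJM02]. We use the following two observations instead.

1. Let $N(G):=(\operatorname{tr}G)^2-\operatorname{tr}(G^2)$, the null Lagrangian in the classical proof of Korn's first inequality. Then, in every dimension,
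$$|G|^2\le 2N(G)+C\operatorname{dist}^2\big(I+G,SO(d)\big). \tag{1.2}$$
With the weight $\det A$, the function $N$ remains a null Lagrangian for fields $D\varphi\,A^{-1}$. The gradient bound thus follows by integrating (1.2).

2. The rescaled density lies above any affine minorant of its quadratic limit, up to $\eta|G|^2$ and an error that is small in $L^1$ and independent of $G$ (Lemma 4.4). Integrating this inequality gives all the lower bounds. It replaces the three expansion lemmas of [NR24], which work on good sets depending on the competitor.

Adding a null Lagrangian to gain convexity near $SO(d)$ is an idea of Friesecke and Theil [FT02], developed in [CDKM06] and brought to homogenization in [NS18]. Those works use the determinant, which a quadratic lower bound on $W$ does not control when $d\ge3$. We do not know an earlier source for (1.2).

Testing with the corrector stress is Tartar's method [Tar09], and it also appears in [MN11, NR24]. Our upper bounds and the normalization in Section 4.3 follow these two papers. For $A=I$, Lemma 4.5 is a theorem of Zhang [Zha97]; its proof here uses the identity $\operatorname{cof}R=R$ for rotations, as does [FJM02].

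### 1.1 Notation

- $Y:=[0,1)^d$, and $\mathbb M:=\mathbb R^{d\times d}$ carries the scalar product $F:G$ and its norm. The symmetric matrices form $\mathbb M_{\rm sym}$.
- $\operatorname{dist}(F):=\operatorname{dist}(F,SO(d))$.
- $W^{1,p}_{\rm per}(kY)$ and $H^1_{\rm per}(kY)$ consist of $kY$-periodic maps $\mathbb R^d\to\mathbb R^d$. Functions on $Y$ are extended periodically.
- Constants $C$ never depend on $k$, $h$ or $\varepsilon$.

## 2 Modeling of prestrained composites

We recall the setting of [NR24, §2]. The domain $\Omega\subset\mathbb R^d$ is bounded, connected and Lipschitz.

**Assumption 2.1 (Material).** The function $W:\mathbb R^d\times\mathbb M\to[0,\infty]$ is measurable and $Y$-periodic in $y$, and continuous in $F$. There are $\alpha,\beta,\rho_{\rm el}>0$ such that for a.e. $y$:

- (W1) $W(y,RF)=W(y,F)$ for all $R\in SO(d)$ and $F\in\mathbb M$.
- (W2) $W(y,F)\ge\alpha\operatorname{dist}^2(F)$ for all $F$, and $W(y,F)\le\beta\operatorname{dist}^2(F)$ if $\operatorname{dist}^2(F)\le\rho_{\rm el}$.
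- (W3) There is a quadratic form $Q(y,\cdot)$ such that
$$r(y,\delta):=\sup_{0<|G|\le\delta}|G|^{-2}\,|W(y,I+G)-Q(y,G)|\to0\quad\text{as }\delta\to0.$$

The convergence in (W3) need not be uniform in $y$. Since $\operatorname{dist}(I+G)=|\operatorname{sym}G|+O(|G|^2)$, we have

$$\alpha|\operatorname{sym}G|^2\le Q(y,G)\le\beta|\operatorname{sym}G|^2,\qquad r(y,\delta)\le\beta\ \text{ for }\delta^2\le\rho_{\rm el}. \tag{2.1}$$

In particular, $Q(y,G)$ depends only on $\operatorname{sym}G$.

**Assumption 2.2 (Prestrain).** The field $A$ is $Y$-periodic and satisfies $A=Da$ in $\mathbb R^d$ for a Lipschitz map $a$. Moreover $\det A>0$ and $|A|,|A^{-1}|\le L$ a.e. The prestrain is $A_h=(I+hB_h)A$, where $B_h$ is $Y$-periodic and, as $h\to0$,

$$B_h\to B\ \text{ in }L^2(Y),\qquad hB_h\to0\ \text{ in }L^\infty(Y).$$

The parameter $h$ may also range over a sequence. We do not assume that $a$ is injective.

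Put $\bar A:=\int_YA$. The map $a(y+e_i)-a(y)$ has zero gradient, so it is constant, with value $\int_Y\partial_ia=\bar Ae_i$. Hence $\zeta(y):=a(y)-\bar Ay$ is $Y$-periodic, and

$$A=\bar A+D\zeta. \tag{2.2}$$

## 3 Main results

### 3.1 Expansion of the homogenized stored energy

For a $Y$-periodic integrand $V\ge0$ define

$$[V]_{\rm hom}(F):=\inf_{k\in\mathbb N}\ \inf_{\varphi\in W^{1,\infty}_{\rm per}(kY)}k^{-d}\int_{kY}V(y,F+D\varphi)\,dy.$$

Set $W^h_{\rm hom}:=[W^h]_{\rm hom}$, $\;Q^A(y,G):=Q(y,GA(y)^{-1})$ and $Q^A_{\rm hom}:=[Q^A]_{\rm hom}$.

Equip $L^2(Y;\mathbb M_{\rm sym})$ with the Hilbert norm $\|\Phi\|_Q^2:=\int_YQ(y,\Phi)\,dy$, and let

$$\mathcal S:=\{\operatorname{sym}(D\varphi\,A^{-1}):\varphi\in H^1_{\rm per}(Y)\}.$$

In Section 4.1 we show that $\det\bar A>0$, that $\mathcal S$ is closed, and that $\mathcal S\cap\mathbb M_{\rm sym}=\{0\}$. Hence there is a unique decomposition

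$$\operatorname{sym}B=B_{\rm hom}+s_B+r_B,\qquad B_{\rm hom}\in\mathbb M_{\rm sym},\quad s_B\in\mathcal S,\quad r_B\perp(\mathcal S+\mathbb M_{\rm sym}). \tag{3.1}$$

We set $R^A(B):=\|r_B\|_Q^2$. These are the quantities of [NR24, Def. 3.8]. There $\operatorname{sym}B-B_{\rm hom}$ is required to be orthogonal to $\mathcal S^\perp\cap(\mathcal S+\mathbb M_{\rm sym})$, which is equivalent to (3.1).

**Theorem 3.1 (Non-degeneracy and expansion).** *Under Assumptions 2.1 and 2.2 the following hold.*

*(a) $W^h_{\rm hom}(RF)=W^h_{\rm hom}(F)$ for all $R\in SO(d)$ and $F\in\mathbb M$.*

*(b) There are $C,h_0>0$ such that for all $F\in\mathbb M$ and $0<h\le h_0$,*
$$W^h_{\rm hom}(F)\ge\tfrac1C\operatorname{dist}^2(F\bar A^{-1})-Ch^2.$$

*(c) There is a continuous increasing $\rho:[0,\infty)\to[0,\infty]$ with $\rho(0)=0$ such that for all $h>0$ and $G\in\mathbb M$,*
$$\Big|h^{-2}W^h_{\rm hom}(\bar A+hG)-Q^A_{\rm hom}(G-B_{\rm hom}\bar A)-R^A(B)\Big|\le(1+|G|^2)\,\rho(h+|hG|).$$

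(For the proof see Section 4.3.)

### 3.2 Convergence of the integral functionals

Let $\Gamma\subset\partial\Omega$ be closed with $\mathcal H^{d-1}(\Gamma)>0$, and let $g\in W^{1,\infty}(\Omega;\mathbb R^d)$. Denote by $W^{1,p}_{\Gamma,g}$ the closure in $W^{1,p}(\Omega;\mathbb R^d)$ of the Lipschitz maps that equal $g$ on $\Gamma$. Put $H^1_{\Gamma,g}:=W^{1,2}_{\Gamma,g}$ and define

$$\begin{aligned}
\mathcal I^h_\varepsilon(u)&:=h^{-2}\int_\Omega W^h\big(\tfrac x\varepsilon,A(\tfrac x\varepsilon)+hDu\big)\,dx,\\
\mathcal I^h_{\rm hom}(u)&:=h^{-2}\int_\Omega W^h_{\rm hom}(\bar A+hDu)\,dx,\\
\mathcal I^{\rm lin}_\varepsilon(u)&:=\int_\Omega Q^A\big(\tfrac x\varepsilon,Du-(BA)(\tfrac x\varepsilon)\big)\,dx,\\
\mathcal I^{\rm lin}_{\rm hom}(u)&:=\int_\Omega Q^A_{\rm hom}(Du-B_{\rm hom}\bar A)\,dx+|\Omega|R^A(B).
\end{aligned}$$

The introduction of [NR24] prints plus signs in front of $BA$ and $B_{\rm hom}\bar A$. Its expansions and proofs have the correct minus signs, which we use. We need only pointwise bounds on $W^h_{\rm hom}$, so the second integral may be read as an upper integral.

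As in [NR24], Γ-convergence means the liminf inequality along weakly convergent sequences, together with the existence of weakly convergent recovery sequences.

**Theorem 3.2 (Γ-convergence).** *Under Assumptions 2.1 and 2.2 we have*

$$\begin{array}{ccc}
\mathcal I^h_\varepsilon&\xrightarrow{\ (1)\ }&\mathcal I^{\rm lin}_\varepsilon\\
{\scriptstyle(3)}\downarrow&\searrow{\scriptstyle(5)}&\downarrow{\scriptstyle(2)}\\
\mathcal I^h_{\rm hom}&\xrightarrow{\ (4)\ }&\mathcal I^{\rm lin}_{\rm hom}.
\end{array}$$

*Arrows (1) and (4) as $h\to0$, arrow (2) as $\varepsilon\to0$, and arrow (5) as $(\varepsilon,h)\to0$ are Γ-limits in the weak topology of $H^1_{\Gamma,g}$. Arrow (3) is a Γ-limit as $\varepsilon\to0$ in the weak topology of $W^{1,p}_{\Gamma,g}$, provided that in addition, for some $1<p<\infty$,*

$$\begin{gathered}\tfrac1C|F|^p-C\le W(y,F)\le C(1+|F|^p),\\ |W(y,F)-W(y,G)|\le C(1+|F|^{p-1}+|G|^{p-1})|F-G|.\end{gathered} \tag{3.2}$$

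(For the proof see Section 4.4.)

**Proposition 3.3 (Equi-coercivity).** *For all small $\varepsilon,h>0$, all $u\in H^1_{\Gamma,g}$ and each $\mathcal I\in\{\mathcal I^h_\varepsilon,\mathcal I^{\rm lin}_\varepsilon,\mathcal I^h_{\rm hom}\}$, we have $\|u\|_{H^1}^2\le C(\mathcal I(u)+1)$.*

(For the proof see Section 4.5.)

## 4 Proofs

Throughout, $h$ is so small that $|hB_h|\le\frac12$ and $\|B_h\|_{L^2(Y)}\le C$.

### 4.1 Null Lagrangians

Recall that $k^{-d}\int_{kY}\det(M+D\psi)=\det M$ for $M\in\mathbb M$ and $\psi\in W^{1,d}_{\rm per}(kY)$. By (2.2), this gives $\det\bar A=\int_Y\det A>0$. Therefore

$$\langle v\rangle:=\frac1{k^d\det\bar A}\int_{kY}v\,\det A\,dy$$

is an average with respect to a probability measure. For $v\ge0$ it is comparable to the ordinary mean, uniformly in $k$.

We call $Z=D\varphi\,A^{-1}$ a *fluctuation* if $\varphi\in W^{1,2d}_{\rm per}(kY)$. By (2.2),

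$$(F+D\varphi\,A^{-1})A=F\bar A+D(\varphi+F\zeta). \tag{4.1}$$

So the fields $(F\bar A+D\psi)A^{-1}$ with periodic $\psi$ are exactly the fields $F+D\varphi\,A^{-1}$ with periodic $\varphi$.

**Lemma 4.1.** *For every minor $m$, every $F\in\mathbb M$ and every fluctuation $Z$, we have $\langle m(F+Z)\rangle=m(F)$.*

*Proof.* By (4.1), $\langle\det(F+Z)\rangle=\det F$ for all $F$. Differentiate this polynomial identity in the entries of $F$. Up to sign, every minor is a partial derivative of the determinant. ∎

The form $N$ is twice the sum of the principal $2\times2$ minors, so Lemma 4.1 applies to it. Since $\operatorname{tr}(G^2)=2|\operatorname{sym}G|^2-|G|^2$, we also have

$$q(G):=|G|^2-N(G)=2|\operatorname{sym}G|^2-(\operatorname{tr}G)^2. \tag{4.2}$$

**Lemma 4.2.** *We have $N(R-I)\ge|R-I|^2$ for all $R\in SO(d)$, and (1.2) holds for all $G\in\mathbb M$.*

*Proof.* In a suitable orthonormal basis, $R$ consists of planar rotations by angles $\theta_j$ and an identity block. The eigenvalues $-1$ can be paired because $\det R=1$. Thus the nonzero eigenvalues of $\operatorname{sym}(R-I)$ come in equal pairs $-s_j,-s_j$, where $s_j=1-\cos\theta_j\ge0$. By (4.2),

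$$q(R-I)=4\sum_js_j^2-4\Big(\sum_js_j\Big)^2\le0.$$

Now write $I+G=R+E$ with $R\in SO(d)$ and $|E|=\operatorname{dist}(I+G)\le|G|$. Then $q(G-E)\le0$. As $q$ is quadratic,

$$|G|^2-N(G)\le q(G)-q(G-E)\le C|G||E|\le\tfrac12|G|^2+C|E|^2.\qquad∎$$

Averaging (1.2) and using Lemma 4.1, we obtain for every $G\in\mathbb M$ and every fluctuation $Z$

$$\langle|G+Z|^2\rangle\le2N(G)+C\langle\operatorname{dist}^2(I+G+Z)\rangle. \tag{4.3}$$

Similarly, $\langle Z\rangle=0$, $\langle N(Z)\rangle=0$ and (4.2) give the Korn inequality

$$\langle|\operatorname{sym}(G+Z)|^2\rangle=|\operatorname{sym}G|^2+\langle|\operatorname{sym}Z|^2\rangle\ge|\operatorname{sym}G|^2+\tfrac12\langle|Z|^2\rangle. \tag{4.4}$$

By density, (4.4) holds for all $\varphi\in H^1_{\rm per}(Y)$. It shows that $\mathcal S$ is closed and that $\mathcal S\cap\mathbb M_{\rm sym}=\{0\}$.

### 4.2 Affine minorants and the linear cell problem

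The rescaled density and its limit are

$$f_h(y,G):=h^{-2}W^h(y,A(y)+hG),\qquad f(y,G):=Q\big(y,GA(y)^{-1}-B(y)\big).$$

The substitution $\varphi\mapsto\zeta+h\varphi$ and (2.2) give

$$[f_h]_{\rm hom}(G)=h^{-2}W^h_{\rm hom}(\bar A+hG). \tag{4.5}$$

For any rotation $R$ we have $FA^{-1}-R=(FA_h^{-1}-R)(I+hB_h)+hRB_h$. Hence (W2) gives

$$\operatorname{dist}^2(FA^{-1})\le C\big(W^h(y,F)+h^2|B_h|^2\big). \tag{4.6}$$

Let $U$ be $Y$ or $\Omega$. For integrands $V_n,V\ge0$ on $U\times\mathbb M$, we write $V_n\rightrightarrows V$ if for every $M$ there are $\omega_n\to0$ in $L^1(U)$ such that, for large $n$ and a.e. $y$,

$$|V_n(y,G)-V(y,G)|\le\omega_n(y)\qquad\text{whenever }|G|\le M.$$

**Lemma 4.3.** *We have $f_h\rightrightarrows f$ on $Y$ as $h\to0$.*

*Proof.* Put $H_h:=(GA^{-1}-B_h)(I+hB_h)^{-1}$ and $H:=GA^{-1}-B$. Then $f_h=h^{-2}W(y,I+hH_h)$ and $f=Q(y,H)$. For $|G|\le M$,

$$\begin{aligned}
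|H_h|+|H|&\le w_h:=C(M+|B_h|+|B|),\\
|hH_h|&\le\delta_h:=Ch(M+\|B_h\|_\infty),\\
|H_h-H|&\le\kappa_h:=|B_h-B|+C\|hB_h\|_\infty w_h.
\end{aligned}$$

Therefore $|f_h-f|\le r(y,\delta_h)w_h^2+\beta\kappa_hw_h$. Here $w_h$ converges in $L^2$ and $\kappa_h\to0$ in $L^2$. Also $r(\cdot,\delta_h)\to0$ boundedly a.e., by (W3) and (2.1). So the right-hand side tends to $0$ in $L^1(Y)$. ∎

**Lemma 4.4.** *Let $V_n\rightrightarrows V$ on $U$. Suppose that $\ell(y,\Xi):=b(y)+\sigma(y):\Xi\le V(y,\Xi)$ for all $\Xi$, with $b\in L^1$ and $\sigma\in L^2$. Then for each $\eta>0$ there are $e_n\ge0$ with $\limsup_n\|e_n\|_{L^1(U)}\le\eta$ such that, for large $n$ and a.e. $y$,*

$$V_n(y,\Xi)\ge\ell(y,\Xi)-\eta|\Xi|^2-e_n(y)\qquad\text{for all }\Xi\in\mathbb M.$$

*Proof.* Choose $M$ so large that $\tau:=\big(b+\frac1{2\eta}|\sigma|^2-\frac\eta2M^2\big)_+$ satisfies $\|\tau\|_{L^1}\le\eta$. If $|\Xi|\le M$, then $V_n\ge\ell-\omega_n$. If $|\Xi|>M$, Young's inequality gives $\ell-\eta|\Xi|^2\le\tau\le V_n+\tau$. Take $e_n:=\omega_n+\tau$. ∎

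**The cell problem.** By (2.1) and (4.4), the convex quadratic problem

$$\bar f(G):=\min_{\varphi\in H^1_{\rm per}(Y)}\int_Yf(y,G+D\varphi)\,dy$$

has a unique minimizer $\varphi_G$ with mean zero. Its Euler–Lagrange equation is linear, so $\varphi_G$ is affine in $G$.

Let $\sigma_G\in L^2(Y;\mathbb M)$ be the derivative of $f(y,\cdot)$ at $G+D\varphi_G(y)$, and let $\bar\sigma_G$ be its mean. The Euler–Lagrange equation states that $\int_Y\sigma_G:D\psi=0$ for all $\psi\in H^1_{\rm per}(Y)$. Summing the translates of a test function, we find that $\operatorname{div}\sigma_G=0$ in $\mathbb R^d$, and that $\int_{kY}\sigma_G:D\psi=0$ for all $\psi\in H^1_{\rm per}(kY)$.

By convexity, the tangent plane

$$\ell_G(y,\Xi):=f(y,G+D\varphi_G)+\sigma_G:(\Xi-G-D\varphi_G)$$

lies below $f(y,\Xi)$. For every $k$ and every $\psi\in H^1_{\rm per}(kY)$,

$$k^{-d}\int_{kY}\ell_G(y,\Xi+D\psi)\,dy=\bar\ell_G(\Xi):=\bar f(G)+\bar\sigma_G:(\Xi-G). \tag{4.7}$$

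Taking $\Xi=G$ gives $[f]_{\rm hom}\ge\bar f$. Equality follows from the density of Lipschitz maps. In particular, for $B=0$ we get $\bar f=Q^A_{\rm hom}$.

For general $B$, we use (4.1), (3.1) and Pythagoras' theorem:

$$\begin{aligned}
\bar f(G)&=\min_{s\in\mathcal S}\|\operatorname{sym}(G\bar A^{-1}-B)+s\|_Q^2\\
&=\min_{s\in\mathcal S}\|\operatorname{sym}(G\bar A^{-1})-B_{\rm hom}+s\|_Q^2+\|r_B\|_Q^2\\
&=Q^A_{\rm hom}(G-B_{\rm hom}\bar A)+R^A(B).
\end{aligned} \tag{4.8}$$

### 4.3 The homogenized energy; proof of Theorem 3.1

Part (a) follows from (W1) on replacing $\varphi$ by $R\varphi$.

*Proof of (c).* **Step 1 – Bounded strains.** We claim that $G_h\to G$ implies $[f_h]_{\rm hom}(G_h)\to\bar f(G)$.

For $\varphi\in W^{1,\infty}_{\rm per}(Y)$, Lemma 4.3 gives

$$[f_h]_{\rm hom}(G_h)\le\int_Yf_h(y,G_h+D\varphi)\,dy\to\int_Yf(y,G+D\varphi)\,dy.$$

Taking the infimum over $\varphi$ proves the upper bound.

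For the lower bound take any $k$ and any $\varphi\in W^{1,\infty}_{\rm per}(kY)$. Put $\Xi:=G_h+D\varphi$ and $J:=k^{-d}\int_{kY}f_h(y,\Xi)$. By (4.1), the field $h\Xi A^{-1}$ is $hG_h\bar A^{-1}$ plus a fluctuation. Hence (4.3) and (4.6) give

$$k^{-d}\int_{kY}|\Xi|^2\le C(1+|G_h|^2+J).$$

Apply Lemma 4.4 on $Y$ with $\ell=\ell_G$, and average over $kY$. By (4.7),

$$J\ge\bar\ell_G(G_h)-C\eta(1+|G_h|^2+J)-\|e_h\|_{L^1(Y)}.$$

Neither $C$ nor $e_h$ depends on $k$ or $\varphi$. Move $C\eta J$ to the left and take the infimum over $k$ and $\varphi$. Then let $h\to0$, and finally $\eta\to0$. Since $\bar\ell_G(G)=\bar f(G)$, the claim follows.

**Step 2 – Rescaling.** Let $h_n+|h_nG_n|\to0$, and put $t_n:=(1+|G_n|^2)^{1/2}$. We show that

$$t_n^{-2}\big|h_n^{-2}W^{h_n}_{\rm hom}(\bar A+h_nG_n)-\bar f(G_n)\big|\to0. \tag{4.9}$$

It suffices to find, in every subsequence, a further one along which this holds. So we may assume that $G_n':=G_n/t_n\to G'$, that $1/t_n\to\theta$, and that $h_n':=h_nt_n$ decreases strictly to $0$.

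We have $A_{h_n}=(I+h_n'\,B_{h_n}/t_n)A$. Indexed by $h_n'$, these prestrains therefore satisfy Assumption 2.2 with $\theta B$ in place of $B$. The decomposition (3.1) is linear in $B$. Thus Step 1, (4.5) and (4.8) yield

$$(h_n')^{-2}W^{h_n}_{\rm hom}(\bar A+h_n'G_n')\to Q^A_{\rm hom}(G'-\theta B_{\rm hom}\bar A)+\theta^2R^A(B).$$

By (4.8), $t_n^{-2}\bar f(G_n)$ has the same limit. This proves (4.9).

Let $\rho_0(t)$ be the supremum, over $h+|hG|\le t$, of the left-hand side of (c) divided by $1+|G|^2$. It is nondecreasing, and it tends to $0$ as $t\to0$ by (4.9). Any such function has a continuous increasing majorant $\rho:[0,\infty)\to[0,\infty]$ with $\rho(0)=0$. ∎

Part (b) is not needed for (c) or for Theorem 3.2. It uses one fact from harmonic analysis. Let $P$ be the orthogonal projection of $L^2(kY;\mathbb M)$ onto the fields $M+D\psi$, where $M\in\mathbb M$ and $\psi\in H^1_{\rm per}(kY)$. On nonzero frequencies $P$ is the Fourier multiplier $\xi\otimes\xi/|\xi|^2$. It is therefore bounded on $L^p$ for $1<p<\infty$ [SW71, Ch. VII, §3]. By scaling, its norm does not depend on $k$.

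**Lemma 4.5.** *For every $F\in\mathbb M$ and every fluctuation $Z$, we have $\operatorname{dist}^2(F)\le C\langle\operatorname{dist}^2(F+Z)\rangle$.*

*Proof.* Put $X:=F+Z$ and $e:=\langle\operatorname{dist}^2(X)\rangle^{1/2}$. Choose a measurable field $R$ of rotations with $|X-R|=\operatorname{dist}(X)$, and set $X':=P(RA)A^{-1}$. The field $RA$ is bounded, and $XA$ lies in the range of $P$. Hence

$$\langle|X'|^{2d}\rangle\le C,\qquad\langle|X'-R|^2\rangle\le Ce^2.$$

By (4.1), $X'=F'+Z'$ for some fluctuation $Z'$, and $|F'|=|\langle X'\rangle|\le C$.

Every minor satisfies $|m(X')-m(R)|\le C(1+|X'|^{d-1})|X'-R|$. Lemma 4.1 and the Cauchy–Schwarz inequality therefore give $|m(F')-\langle m(R)\rangle|\le Ce$. Since $\operatorname{cof}R=R$ and $\det R=1$, we obtain

$$|F'-\langle R\rangle|+|\operatorname{cof}F'-\langle R\rangle|+|\det F'-1|\le Ce.$$

From $F'^T\operatorname{cof}F'=(\det F')I$ we conclude that $|F'^TF'-I|\le Ce$.

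If $\det F'>0$, then $\operatorname{dist}(F')=|(F'^TF')^{1/2}-I|\le|F'^TF'-I|\le Ce$. Otherwise $Ce\ge1$, and $\operatorname{dist}(F')\le Ce$ holds because $F'$ is bounded. Finally $|F-\langle R\rangle|=|\langle X-R\rangle|\le e$, so $|F-F'|\le Ce$. ∎

*Proof of (b).* For any competitor $\varphi$, the field $(F+D\varphi)A^{-1}$ is $F\bar A^{-1}$ plus a fluctuation. Lemma 4.5 and (4.6) give

$$\operatorname{dist}^2(F\bar A^{-1})\le Ck^{-d}\int_{kY}W^h(y,F+D\varphi)\,dy+Ch^2.$$

Take the infimum over $k$ and $\varphi$. ∎

### 4.4 Γ-convergence; proof of Theorem 3.2

By (4.5) and (4.8), the four functionals have the integrands $f_h(\frac x\varepsilon,\cdot)$, $[f_h]_{\rm hom}$, $f(\frac x\varepsilon,\cdot)$ and $\bar f$. We use two elementary facts about a periodic function $\omega\in L^1(Y)$:

- $\|\omega(\frac\cdot\varepsilon)\|_{L^1(\Omega)}\le C\|\omega\|_{L^1(Y)}$ for $\varepsilon$ in a bounded set.
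- $\omega(\frac\cdot\varepsilon)\rightharpoonup\int_Y\omega$ in $L^1(\Omega)$ as $\varepsilon\to0$, and also in $L^2(\Omega)$ if $\omega\in L^2(Y)$.

**Step 1 – Arrows (1) and (4).** Let $V_n$ and $V$ be the integrands of the approximating and the limit functionals. Then $V_n\rightrightarrows V$ on $\Omega$, by Lemma 4.3 for (1) and by Theorem 3.1(c) for (4). In both cases $V(x,\cdot)$ is a convex quadratic polynomial.

Let $u_n\rightharpoonup u$ in $H^1$. Apply Lemma 4.4 with $\ell(x,\cdot)$ the tangent plane of $V(x,\cdot)$ at $Du(x)$. By weak convergence,

$$\liminf_n\int_\Omega V_n(x,Du_n)\ge\int_\Omega V(x,Du)-\eta\Big(1+\sup_n\|Du_n\|_{L^2}^2\Big).$$

Letting $\eta\to0$ gives the liminf inequality.

If $u$ is Lipschitz, the constant sequence is a recovery sequence. The limit functional is strongly continuous on $H^1$. So the definition of $H^1_{\Gamma,g}$ and a diagonal argument cover all $u$.

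**Step 2 – Lower bound for (2) and (5).** Let $\varepsilon_n\to0$. Put $f_n:=f$ for (2), and $f_n:=f_{h_n}$ with $h_n\to0$ for (5). In both cases $f_n\rightrightarrows f$ on $Y$.

Let $u_n\rightharpoonup u$ in $H^1$. Passing to a subsequence, we may assume that the energies converge to a finite limit $J$. We may also assume that the measures $f_n(\frac x{\varepsilon_n},Du_n)\,dx$ converge weakly-$*$ on $\Omega$ to some $\mu\ge0$. Then $\mu(\Omega)\le J$.

Fix $G\in\mathbb M$ and $0\le\chi\in C_c^\infty(\Omega)$. Since $\operatorname{div}\sigma_G=0$ and $u_n\to u$ in $L^2$,

$$\int_\Omega\chi\,\sigma_G(\tfrac x{\varepsilon_n}):Du_n=-\int_\Omega\sigma_G(\tfrac x{\varepsilon_n}):(u_n\otimes\nabla\chi)\to\int_\Omega\chi\,\bar\sigma_G:Du.$$

Hence $\int_\Omega\chi\,\ell_G(\frac x{\varepsilon_n},Du_n)\to\int_\Omega\chi\,\bar\ell_G(Du)$. Apply Lemma 4.4 on $Y$ with $\ell=\ell_G$, and let first $n\to\infty$ and then $\eta\to0$. This gives

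$$\int_\Omega\chi\,d\mu\ge\int_\Omega\chi\,\bar\ell_G(Du)\,dx.$$

So at a.e. $x$, the Lebesgue density of $\mu$ is at least $\bar\ell_G(Du(x))$ for all rational $G$. Letting $G\to Du(x)$ shows that it is at least $\bar f(Du(x))$. Thus $J\ge\mathcal I^{\rm lin}_{\rm hom}(u)$.

**Step 3 – Recovery sequence for (2) and (5).** Let $v$ be Lipschitz with $v=g$ on $\Gamma$. Let $\psi(x,y)=\sum_i\chi_i(x)\psi_i(y)$ be a finite sum, with $\chi_i\in C_c^\infty(\Omega)$ and $\psi_i$ smooth and $Y$-periodic. Put $v_n:=v+\varepsilon_n\psi(x,\frac x{\varepsilon_n})$. Then $v_n=g$ on $\Gamma$, and

$$Dv_n=Dv+D_y\psi(x,\tfrac x{\varepsilon_n})+O(\varepsilon_n)$$

is uniformly bounded. Up to a vanishing error in the energy, we may therefore replace $f_n$ by $f$ and drop the term $O(\varepsilon_n)$. The remaining integrand is a finite sum of products $p(x)\,\omega(\frac x{\varepsilon_n})$, with $p\in L^\infty(\Omega)$ and $\omega\in L^1(Y)$. Consequently

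$$\int_\Omega f_n(\tfrac x{\varepsilon_n},Dv_n)\,dx\to\iint_{\Omega\times Y}f(y,Dv+D_y\psi)\,dy\,dx.$$

In the same way, $\|Dv_n\|^2_{L^2}\to\iint|Dv+D_y\psi|^2$.

The pairs $(v,\psi)$ are dense in $H^1_{\Gamma,g}\times L^2(\Omega;H^1_{\rm per}(Y))$, and both limits are continuous on this space. At the pair $(u,\varphi_{Du(x)}(y))$ the first limit equals $\mathcal I^{\rm lin}_{\rm hom}(u)$. A diagonal argument gives a sequence that is bounded in $H^1$, converges to $u$ in $L^2$, and has the required limit energy.

**Step 4 – Arrow (3).** We quote the theorem of Braides and Müller ([Bra85, Mül87]; see also [BD98, Chs. 11 and 14]):

*If a periodic Carathéodory integrand $V\ge0$ satisfies (3.2), then $\int_\Omega V(\frac x\varepsilon,Du)$ Γ-converges to $\int_\Omega[V]_{\rm hom}(Du)$ in the weak topology of $W^{1,p}$. Recovery sequences for $u$ can be chosen in $u+W_0^{1,p}$.*

For fixed $h$, the integrand $f_h$ inherits (3.2) from $W$. So this theorem and (4.5) give (3). ∎

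### 4.5 Equi-coercivity; proof of Proposition 3.3

This complement is the only place where geometric rigidity enters. The covering argument is that of [FJM02], in the form of [Con26, Lem. 3.2], and the treatment of $\Gamma$ follows [DNP02]. We use three published results.

- **Rigidity on balls** [FJM02, Thm. 3.1]. For a ball $U$ and $v\in H^1(U;\mathbb R^d)$ there is $R\in SO(d)$ with $\int_U|Dv-R|^2\le C(d)\int_U\operatorname{dist}^2(Dv)$.
- **Weighted Poincaré inequality** [Neč62]; see [Con26, Thm. 2.9]. For $V\in H^1_{\rm loc}(\Omega)$ we have $\min_c\int_\Omega|V-c|^2\le C\int_\Omega\operatorname{dist}^2(x,\partial\Omega)|DV|^2$.
- **Quasiregular maps** [Ric93, Chs. I and II]. A nonconstant Lipschitz map $a:\mathbb R^d\to\mathbb R^d$ with $|Da|^d\le K\det Da$ is open (Reshetnyak's theorem). If it is injective, its inverse is in $W^{1,d}_{\rm loc}$, with derivative $(Da)^{-1}\circ a^{-1}$.

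**Step 1 – The potential is bi-Lipschitz.** The map $a(y)-\bar Ay$ is bounded and $\det\bar A>0$. So for each $z$, the map $a$ has degree $1$ at $z$ on all large balls, and it is therefore onto. For a.e. $z$ this degree is the sum of the signs of $\det A$ over the preimages of $z$ [FG95]. Hence a.e. $z$ has exactly one preimage.

Two points with the same image would, by openness, produce an open set of values with two preimages. So $a$ is injective, and $|Da^{-1}|\le L$. Thus $a_\varepsilon:=\varepsilon a(\frac\cdot\varepsilon)$ and its inverse are $L$-Lipschitz.

**Step 2 – Rigidity on $\Omega$.** Let $\phi\in H^1(\Omega;\mathbb R^d)$ and $X:=D\phi\,(Da_\varepsilon)^{-1}$. Choose Whitney balls $U_i=B(x_i,r_i)$ with $r_i=\operatorname{dist}(x_i,\partial\Omega)/(2L^2)$, such that the concentric balls $\frac12U_i$ cover $\Omega$ and the balls $L^2U_i$ have bounded overlap. Let $\theta_i\in C_c^\infty(U_i)$ be a partition of unity with $|\nabla\theta_i|\le C/r_i$.

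We have $a_\varepsilon(U_i)\subset B(a_\varepsilon(x_i),Lr_i)\subset a_\varepsilon(L^2U_i)$. Rigidity for $\phi\circ a_\varepsilon^{-1}$ on the middle ball gives rotations $R_i$ with

$$\int_{U_i}|X-R_i|^2\le C\int_{L^2U_i}\operatorname{dist}^2(X).$$

For $V:=\sum_i\theta_iR_i$ we have $V-X=\sum_i\theta_i(R_i-X)$ and $DV=\sum_i(R_i-X)\otimes\nabla\theta_i$. Hence

$$\int_\Omega|V-X|^2+\operatorname{dist}^2(x,\partial\Omega)|DV|^2\,dx\le C\int_\Omega\operatorname{dist}^2(X).$$

Apply the weighted Poincaré inequality, and replace the resulting constant matrix by a nearest rotation $R$. This gives

$$\int_\Omega|X-R|^2\le C\int_\Omega\operatorname{dist}^2(X). \tag{4.10}$$

**Step 3 – The boundary condition.** Take $\phi=a_\varepsilon+hu$, and put $E:=(\mathcal I^h_\varepsilon(u)+1)^{1/2}$ and $T:=(I-R)/h$. By (4.6) and (4.10),

$$\|D(u+Ta_\varepsilon)\|_{L^2}\le CE.$$

On $\Gamma$ we have $u=g$ and $|a_\varepsilon-\bar Ax|\le C\varepsilon$. The Poincaré and trace inequalities then give

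$$|T|_\Gamma:=\min_{c\in\mathbb R^d}\|T\bar Ax-c\|_{L^2(\Gamma)}\le CE+C\varepsilon|T|.$$

Since $\mathcal H^{d-1}(\Gamma)>0$, the seminorm $|\cdot|_\Gamma$ vanishes only on matrices of rank at most one, and on these $N=0$. By compactness, $|S|\le C|S|_\Gamma$ on the closed cone $\{S:N(S)\ge|S|^2\}$. This cone contains $T$ by Lemma 4.2.

For small $\varepsilon$ we conclude that $|T|\le CE$, and so $\|Du\|_{L^2}\le CE$. Poincaré's inequality with $u=g$ on $\Gamma$ finishes the proof for $\mathcal I^h_\varepsilon$.

For $\mathcal I^h_{\rm hom}$, repeat Steps 2 and 3 with $\bar Ax$ in place of $a_\varepsilon$, using Theorem 3.1(b) in place of (4.6). For $\mathcal I^{\rm lin}_\varepsilon$, let $h\to0$ along a recovery sequence for arrow (1). ∎
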